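\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fp}{\circledast}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theoremIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Tarski's problem for free exponential groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic form of the elementary chain theorem for Lyndon's free $\Z[t]$-groups and for free $\Q$-groups: every first-order formula is preserved by the natural embeddings $\F_m^A\to\F_n^A$ once $m$ is large enough. In particular, the theories of Lyndon's groups of finite rank converge to the theory of the Fra\"{i}ss\'{e} limit $\F_\omega^{\Z[t]}$.

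This follows from a description of types. Up to any given quantifier rank, the type of a tuple is determined by the isomorphism type of a canonical subgroup of bounded rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Groups with exponents in $\Z[t]$ were introduced by Lyndon \cite{Ly} in order to parametrize solutions of equations in free groups. At about the same time Baumslag \cite{Ba} studied the free $\Q$-groups, that is, the free objects among groups in which every element has a unique root of each order. Both are completions $\F_m^A$ of a free group with respect to a ring $A$ \cite{MR}. Lyndon's groups turned out to be central in the algebraic geometry of free groups, since their finitely generated subgroups are exactly the limit groups \cite{KM98}. Kharlampovich, Myasnikov and Sklinos \cite{KMS} later gave them a model-theoretic meaning. They showed that $\F_m^{\Z[t]}$ is a Fra\"{i}ss\'{e} limit for extensions of centralizers, and that $\F_\omega^{\Z[t]}$ is the Fra\"{i}ss\'{e} limit obtained when free products with $\Z$ are also allowed.

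In this paper we study the first-order theories of these groups. For ordinary free groups Tarski asked whether the theory depends on the rank, and Kharlampovich--Myasnikov \cite{KM06} and Sela \cite{Se} proved that the chain $\F_2<\F_3<\ldots$ is elementary. Their theorem does not apply to the completions, which are not elementarily free: every element of $\F_m^\Q$ is a square, and in $\F_m^{\Z[t]}$ the squares have infinite index in the centralizer of any nontrivial element. It is known that nonabelian Lyndon groups have the universal theory of $\F_2$, and that solvability of equations in $\F_m^\Q$ is decidable \cite{KMQ}. We know of no earlier result about the full theory of either family.

Formulas will be taken in the language of groups, enriched with the functions $x\mapsto x^\alpha$ for $\alpha\in A$. We even allow infinite conjunctions and disjunctions, as long as the quantifier rank is finite. Our first main theorem is:

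\begin{theoremIntro}\label{A}
Let $A$ be $\Z[t]$ or $\Q$. For all $k$ and $l$ there is $m_0$ such that, whenever $m_0\le m\le n\le\omega$, the natural embedding $\F_m^A\to\F_n^A$ preserves every formula with $l$ free variables and quantifier rank at most $k$. In particular:
\begin{itemize}
\item every first-order sentence has the same truth value in all but finitely many of the groups $\F_m^A$;
\item this value is its truth value in $\F_\omega^A$;
\item the group $\F_\omega^A$ is elementarily equivalent to every nonprincipal ultraproduct of the groups $\F_m^A$, $m<\omega$.
\end{itemize}
\end{theoremIntro}

This falls short of the full analogue of Tarski's problem, which asks whether one can take $m_0=2$ for first-order formulas. We leave that question open. For the larger class of formulas covered by Theorem \ref{A}, the dependence of $m_0$ on $k$ is necessary (see Section \ref{last}).

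Theorem \ref{A} comes from a description of types. Call a finitely generated $A$-subgroup \emph{closed} if every strictly larger $A$-subgroup needs more generators. We show that closed subgroups are free $A$-groups. A closed subgroup is \emph{algebraic} over a tuple $\bar a$ if it contains $\bar a$ and none of its proper free factors does. Let $\cl_r(\bar a)$ be the smallest closed subgroup containing all closed subgroups of rank at most $r$ that are algebraic over $\bar a$.

\begin{theoremIntro}\label{B}
Let $A$ be $\Z[t]$ or $\Q$. For all $k$ and $l$ there are $r$, $N$ and $m_0$ such that the following hold for $l$-tuples $\bar a$ and $\bar a'$ in free $A$-groups of ranks at least $m_0$:
\begin{itemize}
\item the subgroup $\cl_r(\bar a)$ contains $\bar a$ and is a free $A$-group of rank at most $N$;
\item if some isomorphism of $A$-groups $\cl_r(\bar a)\to\cl_r(\bar a')$ takes $\bar a$ to $\bar a'$, then $\bar a$ and $\bar a'$ satisfy the same formulas of quantifier rank at most $k$.
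\end{itemize}
\end{theoremIntro}

The proofs use neither Makanin--Razborov diagrams nor the solution of Tarski's problem. They work equally well for $A=\Z$, and we include this case throughout.

Several ideas are borrowed. Algebraic extensions of free groups go back to Takahasi; see \cite{MVW}. Our dimension function comes from the $L^2$-independence of Antol\'{i}n and Jaikin-Zapirain \cite{AJ}, and we use it much as Hrushovski uses a predimension \cite{Hr}. For ordinary free groups, Proposition \ref{closed} is essentially Jaikin-Zapirain's theorem on $L^2$-closures \cite{JR}. His proof passes to subgroups of index two, which $\Q$-groups do not have, so we argue differently. Proposition \ref{split} is in the tradition of Shenitzer's theorem on amalgams that are free \cite{Sh,DF}. The induction in Proposition \ref{sunflower} is modelled on the bound for important separators in graphs \cite{Ma}.

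\section{Preliminaries}

For the rest of the paper $A$ is one of the rings $\Z[t]$, $\Q$, $\Z$, and all groups are countable. We use Bass--Serre theory freely \cite{Serre}.

\subsection{Exponential groups}

An \emph{$A$-group} is a group with operations $g\mapsto g^\alpha$, $\alpha\in A$, such that
\[
g^1=g,\quad g^{\alpha+\beta}=g^\alpha g^\beta,\quad g^{\alpha\beta}=(g^\alpha)^\beta,\quad (h^{-1}gh)^\alpha=h^{-1}g^\alpha h,
\]
and $(gh)^\alpha=g^\alpha h^\alpha$ whenever $g$ and $h$ commute. Suppose these operations are only partially defined on a group $H$. Its \emph{completion} $H^A$ is the universal $A$-group receiving a homomorphism from $H$ that respects the defined powers.

The free $A$-group with basis $X$ is $F(X)^A$. Its \emph{rank} is $|X|$, and we call the elements of $X$ \emph{letters}. We write $\fp$ for the free product of $A$-groups and keep $*$ for the ordinary one, so that $(H_1*H_2)^A=H_1^A\fp H_2^A$. Free factors of $A$-groups always refer to $\fp$.

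\begin{theorem}[Myasnikov--Remeslennikov \cite{MR}]\label{chain}
Let $\Gamma_0$ be an ordinary free product of free groups and free $A$-groups. Then $M=\Gamma_0^A$ is the union of a chain $\Gamma_0\le\Gamma_1\le\ldots$ with
\[
\Gamma_{n+1}=\Gamma_n*_{\langle u_n\rangle}u_n^A,
\]
where $\langle u_n\rangle$ is the centralizer of $u_n$ in $\Gamma_n$ and $u_n^A\cong A$. Elements of $\Gamma_{n+1}$ that are hyperbolic in this splitting have cyclic centralizers in $\Gamma_{n+1}$. In $M$, the centralizer of any nontrivial element is a free $A$-module of rank one.
\end{theorem}

Let $T_{n+1}$ be the Bass--Serre tree of this splitting, and $x_{n+1}$ its vertex with stabilizer $\Gamma_n$. We call the translates of $x_{n+1}$ \emph{ordinary} vertices, and the others \emph{abelian}. If $\Gamma_0=F(X)$, we let $T_0$ be its Cayley tree, with base vertex $x_0$. For $A=\Z$ we take $M=\Gamma_0$, and only level $0$ occurs.

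\begin{theorem}\label{residual}
\leavevmode
\begin{enumerate}
\item \emph{(Lyndon \cite{Ly}; see also \cite{MR})} Given finitely many nontrivial elements of $F(X)^{\Z[t]}$, some specialization $F(X)^{\Z[t]}\to F(X)$, $t\mapsto p\in\Z$, kills none of them.
\item \emph{(Jaikin-Zapirain \cite{JQ})} Free $\Q$-groups are residually torsion-free nilpotent.
\end{enumerate}
\end{theorem}

Thus, in all three cases, free $A$-groups are residually torsion-free nilpotent.

\subsection{Subgroups}

\begin{lemma}\label{completion}
Let $H\le\Gamma_n$ contain every power $h^\alpha$ of its elements that lies in $\Gamma_n$. Then the $A$-subgroup of $M$ generated by $H$ is $H^A$.
\end{lemma}

\begin{proof}
Choose one edge in each $H$-orbit of edges at $x_{n+1}$ with nontrivial $H$-stabilizer, and let $\langle h_i\rangle$ be these stabilizers. Let $H'$ be generated by $H$ and the groups $h_i^A$. By hypothesis $h_i^A\cap\Gamma_n=\langle h_i\rangle$. Consider the star of groups with centre $H$, edge groups $\langle h_i\rangle$ and leaves $h_i^A$. Its Bass--Serre tree maps to $T_{n+1}$ locally injectively, hence injectively. So $H'$ is the fundamental group of this star, and every homomorphism from $H$ to an $A$-group that respects powers extends uniquely to $H'$.

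It suffices to show that $H'$ satisfies the hypothesis in $\Gamma_{n+1}$, for then we can iterate and take the union. This is clear for elliptic elements. Hyperbolic elements have cyclic centralizers, so the only remaining case is that $A=\Q$ and $z^p\in H'$ for a hyperbolic $z\in\Gamma_{n+1}$ and some $p\ge1$. The axis of $z$ then lies in the tree of $H'$. Let $G$ be generated by the $\Gamma_{n+1}$-stabilizers of the abelian vertices on the axis. It lies in $H'$ and is normalized by $z$. If $y$ is an ordinary vertex of the axis, some $g\in G$ sends $zy$ to $y$. Then $(gz)^p\in H'$ fixes $y$, so $gz\in H'$ by the elliptic case.
\end{proof}

A subgroup of a group is \emph{full} if it contains the centralizer of each of its nontrivial elements. Let $H$ be full in $\Gamma_{n+1}$. If an abelian vertex of $T_{n+1}$ has nontrivial $H$-stabilizer, then $H$ contains its whole stabilizer, so this vertex is a leaf of $H\backslash T_{n+1}$. The edges ending in such leaves are the only ones with nontrivial stabilizer. In the notation of the last proof we therefore have $H=F_0*\big(\ast_v H_v'\big)$, where $F_0$ is free and $v$ runs over representatives of the orbits of ordinary vertices. Hence
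\begin{equation}\label{step}
H^A=F_0^A\fp\big(\fp_v H_v^A\big).
\end{equation}

\begin{proposition}\label{kurosh}
Let $K$ be a full subgroup of a free $A$-group $M$. Then $K$ is a free $A$-group. If $M=P\fp Q$, then $K=(K\cap P)\fp(K\cap Q)\fp R$ for some $R$.
\end{proposition}

\begin{proof}
By Lemma \ref{completion}, $K$ is the union of the groups $(K\cap\Gamma_n)^A$. By \eqref{step}, each of these is a free factor of the next. First take $\Gamma_0=F(X)$. Induction on $n$, applied to all conjugates of $K$, shows that these groups and their complements are free. So $K$ is free.

A retraction of a free $A$-group that fixes a nontrivial element fixes its centralizer, since this is a module of rank one. So free factors are full, and therefore free. We may thus take $\Gamma_0=P*Q$, and the second claim follows from the Kurosh theorem for $K\cap\Gamma_0$.
\end{proof}

\subsection{Division rings}

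Let $M=F(X)^A$, and let $\Gamma_0=F(X)$. Since $M$ is residually torsion-free nilpotent, it has a bi-invariant order. So $\Q M$ embeds in the division ring $\Q((M))$ of series with well-ordered support. For $G\le M$ let $D_G$ be the division subring generated by $\Q G$, and put $D=D_M$. We use the following facts.
\begin{itemize}
\item The ring $D_G$ is the Hughes-free division ring of $G$, so it depends only on $G$ \cite{Hu}.
\item It is \emph{universal}: the rank of a matrix over $\Q G$ is at least as large over $D_G$ as over any other division ring to which $\Q G$ maps \cite{JU}.
\item The ring $\Q F(X)$, and any coproduct of two division rings over a common division subring, is a fir. A fir has a universal division ring of fractions, obtained by universally inverting a set of square matrices \cite{Co}.
\item A division ring generated by the image of a ring $R$ is determined by the ranks it gives to matrices over $R$ \cite{Co}.
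\end{itemize}

\begin{lemma}\label{modules}
Let $V$ be a left $D$-module.
\begin{enumerate}
\item A $\Q M$-module which is an extension of one $D$-module by another is a $D$-module.
\item If $L$ is a $\Q M$-submodule of $V$, then $\Tor_1^{\Q M}(D,L)=0$.
\item For any $\Q M$-module $L$, the module $V\otimes_\Q L$ with the diagonal action embeds in a $D$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be such an extension. By the five lemma, a square matrix that acts invertibly on both ends acts invertibly on $W$. Hence the action of $\Q\Gamma_0$ on $W$ extends to $D_{\Gamma_0}$. Suppose that the action of $\Q\Gamma_n$ extends to $D_{\Gamma_n}$. The action of $\Q[u_n^A]$ extends to its field of fractions, for the same reason. So $W$ is a module over the coproduct $S$ of $D_{\Gamma_n}$ and $D_{u_n^A}$ over $D_{\langle u_n\rangle}$. By the five lemma again, it is a module over the universal division ring $U$ of $S$.

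As $S$ maps to $D_{\Gamma_{n+1}}$, ranks over $U$ are at least ranks over $D_{\Gamma_{n+1}}$. For matrices over $\Q\Gamma_{n+1}$ the opposite inequality holds by universality. Thus $U=D_{\Gamma_{n+1}}$. We conclude by induction, since $D=\bigcup_n D_{\Gamma_n}$.

(2) The functor $\Tor_2^{\Q\Gamma_n}(D,-)$ vanishes for $n=0$, as $\Gamma_0$ is free. The ring $D$ is flat over $\Q\langle u_n\rangle$ and over $\Q[u_n^A]$, being a vector space over their fields of fractions. By the Mayer--Vietoris sequence the functor vanishes for all $n$, and so $\Tor_2^{\Q M}(D,-)=0$. Hence $\Tor_1(D,L)$ embeds in $\Tor_1(D,V)$. The $\Q$-dual of the latter is $\Ext^1_{\Q M}(V,\Hom_\Q(D,\Q))$. This is zero by (1), because extensions of $D$-modules split.

(3) We may assume $V=D$. The series $\sum h\,l_h$ with $l_h\in L$ and well-ordered support form a $\Q((M))$-module, where $M$ acts by left multiplication on the $h$'s. The map
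\[
\Big(\sum c_h h\Big)\otimes l\longmapsto\sum h\,(c_h h^{-1}l)
\]
is an equivariant embedding of $D\otimes_\Q L$ into it.
\end{proof}

\section{Closed subgroups}

\subsection{Dimension and closure}

A derivation from $M=F(X)^A$ to a $D$-module is a map $d$ with $d(gh)=dg+g\,dh$. For commuting elements $g\ne1$ and $h$ it satisfies
\begin{equation}\label{commute}
dh=(h-1)(g-1)^{-1}dg.
\end{equation}
Conversely, this formula extends any derivation from $\Gamma_n$ to $\Gamma_{n+1}$. So derivations correspond bijectively to maps defined on $X$. Equivalently, if $I_M$ is the augmentation ideal, then $D\otimes_{\Q M}I_M$ has the basis $1\otimes(x-1)$, $x\in X$. The same holds for any subgroup of $M$ which is a free $A$-group.

From now on $d\colon M\to D^{(X)}$ is the universal derivation, where $D^{(X)}$ has the basis $dx$, $x\in X$. For $S\subseteq M$ put
\[
V(S)=\sum_{s\in S}D\,ds,\qquad \delta(S)=\dim_D V(S),\qquad \overline S=\{g\in M: dg\in V(S)\}.
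\]
The \emph{closure} $\overline S$ is a subgroup, and it is full by \eqref{commute}. We call $K$ \emph{closed} if $K=\overline K$.

\begin{proposition}\label{closed}
Let $K$ be closed, let $V=D^{(X)}/V(K)$, and let $f\colon M/K\to V$ be the injective map induced by $d$.
\begin{enumerate}
\item The points of $f(M/K)$ are affinely independent over $\Q$.
\item The group $K$ is a free $A$-group, and $d$ maps any basis of $K$ to a basis of $V(K)$. In particular $\rk K=\delta(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $M$ act on $\widehat V=\Q\oplus V$ by $g(c,v)=(c,gv+cf(g))$, and put $e=(1,0)$. We must show that the distinct vectors $ge$ are linearly independent over $\Q$.

The kernel $W$ of the natural map $\widehat V\otimes_\Q\widehat V\to\Q$ has the submodule $V\otimes\widehat V$, with quotient $V$. Embed $V\otimes\widehat V$ in a $D$-module by Lemma \ref{modules}(3), and push out. By Lemma \ref{modules}(1), this embeds $W$ in a $D$-module $W'$. The map $g\mapsto ge\otimes ge-e\otimes e$ is a derivation into $W'$ that vanishes on $K$. It is therefore $f$ followed by a linear map. Consequently
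\[
\sum c_i\,g_ie=0\quad\Longrightarrow\quad\sum c_i\,g_ie\otimes g_ie=0 .
\]
Suppose that $p=\sum c_ip_i$, where $p$ and the $p_i$ lie in the orbit of $e$ and the $p_i$ are independent. Then $p\otimes p=\sum c_i\,p_i\otimes p_i$. This gives $c_ic_j=0$ for $i\ne j$ and $c_i^2=c_i$, so $p$ is one of the $p_i$.

(2) The group $K$ is free by Proposition \ref{kurosh}. The module $L=I_M/\Q M\cdot I_K$ is the kernel of the augmentation $\Q[M/K]\to\Q$, and it embeds in $V$ by (1). By Lemma \ref{modules}(2) we have $\Tor_1(D,L)=0$. Hence $D\otimes_{\Q K}I_K\to D\otimes_{\Q M}I_M$ is injective.
\end{proof}

It follows that $\delta(S)$ is the least number of generators of an $A$-subgroup containing $S$. So $A$-homomorphisms do not increase $\delta$, and the closed subgroups of finite rank are those defined in the introduction.

\subsection{Independent homomorphisms}

Let $J$ be a free $A$-group of finite rank. We call an $A$-homomorphism $\iota\colon J\to M$ \emph{independent} if $\delta(\iota J)=\rk J$.

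\begin{lemma}\label{injective}
An independent homomorphism $\iota$ is injective, and $\delta(\iota S)=\delta(S)$ for all $S\subseteq J$.
\end{lemma}

\begin{proof}
Let $r=\rk J$. If $A=\Z$, the image is free of rank $r$, and free groups are Hopfian. If $A=\Q$, the image is full, hence a free $\Q$-group of rank $r$. So $\iota$ induces surjections, and therefore isomorphisms, between the free nilpotent $\Q$-groups of rank $r$ and any given class. It is injective by Theorem \ref{residual}(2).

Let $A=\Z[t]$ and $1\ne g\in J$. The smallest full subgroup $K$ containing $\iota J$ is free, and its basis $Y$ is finite, with $|Y|\ge\delta(\iota J)=r$. The elements of $Y$ are obtained from $\iota J$ by finitely many steps. Each step is a group operation, or the passage from a nontrivial element to an element commuting with it. Choose a specialization of $t$, in both $J$ and $K$, that kills neither $g$ nor any of these nontrivial elements. It turns $\iota$ into a homomorphism $\iota_0\colon\F_r\to F(Y)$ whose image lies in no proper full subgroup. The closure of this image is then $F(Y)$, so the image has rank at least $|Y|\ge r$. Thus $\iota_0$ is injective, and $\iota(g)\ne1$.

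Finally, $\iota$ extends to an isomorphism $D_J\to D_{\iota J}$. If $dg=\sum c_y\,dy$, with $y$ running over a basis of $J$, then $d(\iota g)=\sum\iota(c_y)\,d(\iota y)$. The vectors $d(\iota y)$ are independent, so $\delta$ is preserved.
\end{proof}

The inclusion of a closed subgroup $K$ of finite rank is independent. So dimensions and closures of subsets of $K$ may be computed in $K$. Moreover, every free factor $P$ of $K$ is closed: the retraction $\overline P\to P$ is independent, hence injective.

We say that a free $A$-group of finite rank is \emph{algebraic} over a subset if no proper free factor contains that subset. By Proposition \ref{kurosh}, a full subgroup of $P\fp Q$ that is algebraic over a subset of $P$ lies in $P$. We will need this also for subgroups that are not full.

\begin{lemma}\label{heredity}
Let $J$ be algebraic over $S$, and let $M=P\fp Q$ with $P$ of finite rank. If $\iota\colon J\to M$ is independent and $\iota S\subseteq P$, then $\iota J\le P$.
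\end{lemma}

\begin{proof}
Identify $J$ with its image. For $A=\Z$ we apply the Kurosh theorem, and for $A=\Q$ the group $J$ is full. So let $A=\Z[t]$. Take $\Gamma_0=P*F(X')$, where $X'$ is a basis of $Q$. We argue, for all $X'$ and all chains at once, by induction on the least $n$ such that $J\cap\Gamma_n$ generates $J$ as an $A$-group. Then $J=(J\cap\Gamma_n)^A$ by Lemma \ref{completion}. If $n=0$, the Kurosh theorem for $J\cap\Gamma_0$ shows that $J\cap P$ is a free factor of $J$, and so $J\le P$.

Let $n>0$, $u=u_{n-1}$ and $H=J\cap\Gamma_n$. The action on $T_n$ presents $H$ as the fundamental group of a graph of groups of the following form. Ordinary vertices carry subgroups of $\Gamma_{n-1}$, and abelian vertices $w$ carry subgroups $H_w$ of $u^A$. An edge $e$, oriented towards its abelian end $w$, carries the group $H_w\cap\langle u\rangle$ and a label $g_ec_e$ with $g_e\in\Gamma_{n-1}$ and $c_e\in u^A$. The inclusion $H\to\Gamma_n$ multiplies the vertex elements and the labels along a closed path based at the image of $x_n$. A nontrivial $H_w$ is conjugate to a centralizer of $J$, so it is generated as an $A$-module by one element $u^{\gamma_w}$. The edge groups at $w$ are nontrivial exactly when $\gamma_w\in\Z$.

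Add new letters $y_e$ and $y_w$ to $X'$, and make the following changes:
\begin{itemize}
\item if the group of $e$ is nontrivial, replace $c_e$ by $1$;
\item if the group of $e$ is trivial, replace $c_e$ by $y_e$;
\item if $H_w\ne1$ and $\gamma_w\notin\Z$, map $H_w$ linearly by $u^{\gamma_w}\mapsto y_w$.
\end{itemize}
Since $c_e$ centralizes the group of $e$, this defines a homomorphism on $H$. It respects powers, so it extends to an $A$-homomorphism $\tau$ on $J$. It is the identity on $J\cap P$, and $\tau J$ is generated by elements of $\Gamma_{n-1}*F(y_e,y_w)$.

Let $\pi$ be the retraction onto $M$ given by $y_e\mapsto c_e$ and $y_w\mapsto u^{\gamma_w}$, and let $C$ be the closure of $\pi\tau J$. We claim that $J\le C$. For a path from the base vertex, let $p$ be the product read along it, and $p'$ the product read after applying $\pi\tau$. The element $p'p^{-1}$ changes only when the path crosses an edge $e$ with nontrivial group. It is then multiplied on the left by a conjugate $qc_e^{\pm1}q^{-1}$, where $qu^{\gamma_w}q^{-1}$ is a nontrivial element of $\pi\tau H$. This factor lies in $C$, because $C$ is full. So $p'p^{-1}\in C$ for all paths. Closed paths give $H\le C$, which proves the claim.

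Hence $\delta(\tau J)\ge\delta(\pi\tau J)\ge\delta(J)=\rk J$, and $\tau$ is independent. By induction $\tau J\le P$. As $P$ is closed, $J\le C\le P$.
\end{proof}

\section{Algebraic extensions}

In this section $M=F(X)^A$ and $\Gamma_0=F(X)$.

\subsection{Independent families}

Closed subgroups $K_1,\ldots,K_m$ containing a closed subgroup $B$ are \emph{independent over $B$} if the subspaces $V(K_j)/V(B)$ of $D^{(X)}/V(B)$ are independent. We work towards proving the following.

\begin{proposition}\label{split}
Let $B$ be closed of rank $\lambda$, and let $K_1,\ldots,K_m$ be closed subgroups of finite rank that are independent over $B$. Let $Y_j\subseteq K_j$ be pairwise disjoint, possibly empty, sets of letters. Then for all but at most $6\lambda+3$ indices $j$ there is a decomposition
\[
K_j=B\fp F(Y_j)^A\fp R_j .
\]
\end{proposition}

The \emph{incidence graph} of a family of maps $f_j\colon\Omega\to\Omega_j$ has the vertex set $\Omega\sqcup\bigsqcup_j\Omega_j$, and an edge from $\omega$ to $f_j(\omega)$ for every $\omega$ and $j$.

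\begin{lemma}\label{forest}
The incidence graph of the maps $M/B\to M/K_j$ is a forest.
\end{lemma}

\begin{proof}
Let $p_0,\ldots,p_s=p_0$ be the points of $M/B$ on an embedded cycle, where $p_{i-1}$ and $p_i$ have the same image in $M/K_{j_i}$. Consecutive indices $j_i$ are different. Let $f$ be the map of Proposition \ref{closed} for $B$. Then $f(p_i)-f(p_{i-1})\in V(K_{j_i})/V(B)$, and these differences add up to zero. By independence, those with $j_i=j_1$ already add up to zero. They involve pairwise distinct points, contradicting Proposition \ref{closed}(1).
\end{proof}

We will cut the groups along edges of the trees $T_n$, one edge at a time. Cutting may disconnect a quotient graph, so we work with actions rather than with single subgroups.

\begin{definition}
A \emph{configuration of level $n$} consists of finitely many maps of $\Gamma_n$-sets $f_j\colon\Omega\to\Omega_j$ and a base point $\omega_0\in\Omega$, such that:
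\begin{itemize}
\item all point stabilizers are full in $\Gamma_n$;
\item $\Omega$ has finitely many orbits, and the completions of its stabilizers have finite rank;
\item points of $\Omega$ outside the orbit of $\omega_0$ have nontrivial stabilizers;
\item $Y_j$ fixes $f_j(\omega_0)$;
\item the incidence graph is a forest.
\end{itemize}
Its \emph{weight} is $\sum(2r-1)$, summed over the orbits in $\Omega$. Here $r$ is the rank of the completed stabilizer, increased by one for the orbit of $\omega_0$.
\end{definition}

Let $Z$ be the disjoint union of classifying spaces of the stabilizers in $\Omega$, one for each orbit, and define $Z_j$ likewise from $\Omega_j$. The map $f_j$ gives a map $Z\to Z_j$. We extend it over loops attached at the base point, one for each letter of $Y_j$. Call $j$ \emph{split} if, after attaching further vertices and edges to the source, this extends to a map that is bijective on components and induces isomorphisms on the completions of the fundamental groups.

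\begin{lemma}\label{cut}
In a configuration of weight $w$, all but at most $3w$ indices are split.
\end{lemma}

\begin{proof}
We use induction on $w+n$. For $\omega=g\omega_0$, call the vertices of $\Stab(\omega)gx_n$ \emph{marked}. For any $\omega\in\Omega$, let $T_\omega\subseteq T_n$ be the convex hull of its marked vertices, if any, and of the axes and fixed points of the nontrivial elements of $\Stab(\omega)$. Let $\mathcal E$ be the set of pairs $(\omega,e)$ such that $e$ is an edge of $T_\omega$ with trivial stabilizer in $\Stab(\omega)$. Since ranks are finite, \eqref{step} shows that $\mathcal E$ has finitely many orbits.

\medskip\noindent
\emph{Case 1: $\mathcal E\ne\emptyset$.} Fix an edge $e$ occurring in $\mathcal E$. Let $\Lambda$ be the subforest of the incidence graph spanned by the points $\omega$ with $(\omega,e)\in\mathcal E$ and by their images. The stabilizer of $e$ in $\Gamma_n$ is cyclic or trivial, and it acts on $\Lambda$ with finitely many orbits.

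There is a vertex $\omega\in\Omega$ of $\Lambda$ such that $f_j(\omega)$ is a leaf of $\Lambda$ for all but at most two $j$. Otherwise, deleting the leaves would give a forest without leaves, in which the points of $\Omega$ have valence at least three. This is impossible, as a leafless tree with a cocompact action of a cyclic group is a line or a point.

Discard the exceptional indices. If $n=0$, discard also the index $j$, if there is one, for which the label of $e$ lies in $Y_j$. For a remaining $j$, the stabilizer of $e$ in $\Stab(f_j\omega)$ fixes the leaf $f_j\omega$. Hence it fixes $\omega$, and is trivial. It follows that
\begin{equation}\label{only}
\text{$\omega$ is the only point of $f_j^{-1}(f_j\omega)$ whose tree contains $e$.}
\end{equation}

We now cut along the orbits of $(\omega,e)$ and of $(f_j\omega,e)$. Let $\Omega_j^\sharp$ consist of the pairs $(\nu,c)$, where $\nu\in\Omega_j$ and $c$ is a component of $T_n$ with the cut edges belonging to $\nu$ removed. Define $\Omega^\sharp$ in the same way, using the trees $T_\nu$, and keep only those components that have a nontrivial stabilizer or a marked vertex. The new base point is the pair formed by $\omega_0$ and the component of $x_n$. By \eqref{only}, $f_j$ induces a map $\Omega^\sharp\to\Omega_j^\sharp$.

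This is again a configuration. The new stabilizers are free factors of the old ones, so they are full. The set $Y_j$ fixes the image of the base point: for $n>0$ it fixes $x_n$, and for $n=0$ no edge with label in $Y_j$ is cut. Distinct components of one $T_\nu$ are separated by a cut edge, so they have distinct images in $\Omega_j^\sharp$. Hence the new incidence graph maps locally injectively to the old one, and is a forest.

The weight has decreased. Indeed, a nonseparating edge replaces $r$ by $r-1$, while a separating one replaces $r$ by two positive numbers with sum $r$.

Up to homotopy, $Z_j$ is obtained from $Z_j^\sharp$ by attaching one arc, which corresponds to $e$. Likewise $Z$ is obtained from $Z^\sharp$ by attaching one arc, after restoring as a point any orbit of components that was dropped. By \eqref{only}, the map $Z\to Z_j$ takes one arc homeomorphically onto the other, and the rest of $Z$ into $Z_j^\sharp$. So an index that is split for the new configuration is split for the old one. We have lost at most three indices, and we conclude by induction.

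\medskip\noindent
\emph{Case 2: $\mathcal E=\emptyset$ and $n>0$.} Each $T_\omega$ then contains a single $\Stab(\omega)$-orbit of ordinary vertices. By \eqref{step}, the stabilizer of such a vertex has the same completion as $\Stab(\omega)$. Put $\Omega^\sharp=\{\omega:x_n\in T_\omega\}$ and $\Omega_j^\sharp=\Omega_j$, both viewed as $\Gamma_{n-1}$-sets. This is a configuration of level $n-1$ and of the same weight. Up to completion of fundamental groups, $Z$ agrees with $Z^\sharp$, and by \eqref{step} the space $Z_j$ is obtained from $Z_j^\sharp$ by attaching vertices and edges. So split indices remain split, and induction applies.

\medskip\noindent
\emph{Case 3: $\mathcal E=\emptyset$ and $n=0$.} Now $\Omega$ is a single free orbit and $Z$ is contractible. The stabilizers in $\Omega_j$ are subgroups of $F(X)$. The letters of $Y_j$ are loops in the Stallings graph of $\Stab(f_j\omega_0)$, so they are part of a basis. Every index is split.
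\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Choose $n$ such that $\Gamma_n$ contains bases of $B$ and of all the $K_j$. By Lemma \ref{forest}, the maps $\Gamma_n/(B\cap\Gamma_n)\to\Gamma_n/(K_j\cap\Gamma_n)$ form a configuration. By Lemma \ref{completion}, its completed stabilizers are $B$ and the $K_j$, so its weight is $2\lambda+1$. For a split index we obtain the required decomposition.
\end{proof}

\subsection{Bounding the rank}

\begin{proposition}\label{sunflower}
For all $\lambda$ and $s$ there is a number $c$ with the following property. Let $B$ be closed of rank at most $\lambda$, and let $(Y_j)$ be any family of pairwise disjoint sets of letters. For each $j$ let $K_j$ be closed, algebraic over $B\cup Y_j$, and of rank at most $\rk B+s$. Then there is a closed $B^*\ge B$ of rank at most $c$ such that:
\begin{itemize}
\item for all but at most $c$ indices $j$, the group $K_j$ lies in a closed subgroup of the form $B_j\fp F(Y_j)^A$, where $B\le B_j\le B^*$;
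\item for the remaining indices, $K_j\le B^*$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $s$. If $K_j=B\fp F(Y_j)^A$, take $B_j=B$. Call the other indices bad. Since $K_j$ is algebraic over $B\cup Y_j$, Proposition \ref{split} shows that a family of bad indices which is independent over $B$ has at most $6\lambda+3$ members. Take a maximal such family, and let $B'$ be the closure of the union of $B$ and its members. Then $\rk B'\le\lambda+(6\lambda+3)s$.

For any other bad index $j$, the space $V(K_j)\cap V(B')$ is strictly larger than $V(B)$. So there is no such index if $s=0$. In general, $K_j'=\overline{B'\cup K_j}$ has rank at most $\rk B'+s-1$. It is algebraic over $B'\cup Y_j$, because a free factor containing this set contains $K_j$ and is closed. Apply the induction hypothesis to $B'$ and the groups $K_j'$.
\end{proof}

For $\delta(S)\le r$, let $\cl_r(S)$ be the closure of the union of all closed subgroups of rank at most $r$ that are algebraic over $S$. One of these subgroups is $\overline S$, so $S\subseteq\cl_r(S)$.

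\begin{theorem}\label{bounded}
There is a function $N$ such that $\rk\cl_r(S)\le N(r)$ whenever $\delta(S)\le r$. Moreover, $\cl_r(S)$ is algebraic over $S$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{sunflower} to $B=\overline S$, with all $Y_j$ empty. A free factor of $\cl_r(S)$ that contains $S$ is closed and contains every subgroup in the union, so it is the whole group.
\end{proof}

We take $N$ nondecreasing, with $N(r)\ge r$. The next lemma is the only place where the rank of $M$ has to be large.

\begin{lemma}\label{generic}
For every $R$ there is $m(R)$ with the following property. Suppose that $\rk M\ge m(R)$, that $P\le M$ is closed of rank at most $R$, and that $s\le R$. Then there is a set $Y$ of $s$ letters such that:
\begin{enumerate}
\item $\overline{P\cup Y}=P\fp F(Y)^A$;
\item every closed subgroup of rank at most $2R$ that is algebraic over $P\cup Y$ has the form $K_0\fp F(Y)^A$, where $K_0$ is closed and algebraic over $P$.
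\end{enumerate}
\end{lemma}

\begin{proof}
Take many disjoint sets $Y_j$ of $s$ letters, and put $K_j=\cl_{2R}(P\cup Y_j)$. These groups have rank at most $N(2R)$. By Proposition \ref{sunflower}, if there are enough sets, then for one of them, say $Y$, the corresponding group lies in a closed subgroup $B'\fp F(Y)^A$ with $P\le B'$.

Let $K$ be as in (2). By Proposition \ref{kurosh}, the subgroup $(K\cap B')\fp F(Y)^A$ is a free factor of $K$. It contains $P\cup Y$, so it equals $K$. The group $K_0=K\cap B'$ is algebraic over $P$, since $K$ is algebraic over $P\cup Y$. For $K=\overline{P\cup Y}$ we get $\rk K_0\le\rk P$, and so $K_0=P$.
\end{proof}

\section{The back-and-forth}

Let $\bar a$ and $\bar a'$ be tuples of length at most $r$ in free $A$-groups $M$ and $M'$. We write $\bar a\sim_r\bar a'$ if some $A$-isomorphism $\cl_r(\bar a)\to\cl_r(\bar a')$ takes $\bar a$ to $\bar a'$. Recall that closures inside a closed subgroup of finite rank can be computed in that subgroup. So such an isomorphism matches the closed subgroups of rank at most $r$ that are algebraic over $\bar a$ with those that are algebraic over $\bar a'$. In particular it maps $\cl_{r'}(\bar a)$ onto $\cl_{r'}(\bar a')$ whenever $|\bar a|\le r'\le r$.

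\begin{proposition}\label{forth}
For every $r$ there is $R\ge r$ with the following property. Suppose that $\rk M'\ge m(R)$, that $|\bar a|<r$ and that $\bar a\sim_R\bar a'$. Then for every $b\in M$ there is $b'\in M'$ with $(\bar a,b)\sim_r(\bar a',b')$.
\end{proposition}

\begin{proof}
Put $R_0=r$ and $R_{i+1}=r+N(r)+N(R_i)$, and let $R=R_{N(r)+1}$. Let $\theta\colon\cl_R(\bar a)\to\cl_R(\bar a')$ be the given isomorphism.

\medskip\noindent
\emph{Step 1: separating $b$ from $\bar a$.} Put
\[
C=\cl_r(\bar a,b),\qquad E_i=\cl_{R_i}(\bar a),\qquad L_i=\overline{C\cup E_i},\qquad s_i=\rk L_i-\rk E_i .
\]
Then $0\le s_i\le N(r)$ and $r+\rk L_i\le R_{i+1}$. Write $L_i=P_i\fp Q_i$, where $P_i$ is a free factor of least rank containing $E_i$. It is algebraic over $E_i$, hence over $\bar a$, and so $P_i\le E_{i+1}$. Therefore $C$ lies in the closure of $E_{i+1}\cup Q_i$, and
\[
s_{i+1}\le\delta(E_{i+1}\cup Q_i)-\rk E_{i+1}\le\rk Q_i\le s_i .
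\]
Fix $i\le N(r)$ with $s_{i+1}=s_i$, and write $L=P\fp Q$ for $L_i=P_i\fp Q_i$. We then have
\begin{equation}\label{stable}
\delta(E_{i+1}\cup Q)=\rk E_{i+1}+\rk Q .
\end{equation}

\medskip\noindent
\emph{Step 2: choosing $b'$.} Let $P'=\theta(P)$. Apply Lemma \ref{generic} in $M'$ to $P'$ and $s=\rk Q$. We obtain a set $Y$ of letters and a closed subgroup $L'=P'\fp F(Y)^A$. Extend $\theta|_P$ to an isomorphism $\eta\colon L\to L'$ that takes $Q$ to $F(Y)^A$, and put $b'=\eta(b)$.

\medskip\noindent
\emph{Step 3: $\cl_r(\bar a',b')$ lies in $L'$.} Let $J\le M'$ be closed of rank at most $r$ and algebraic over $(\bar a',b')$. The group $K=\overline{J\cup L'}$ has rank at most $R_{i+1}$. It is algebraic over $P'\cup Y$, since a free factor containing this set contains $(\bar a',b')$, and hence $J$. By the choice of $Y$ we have $K=K_0\fp F(Y)^A$, where $K_0$ is closed and algebraic over $P'$. Then $K_0$ is algebraic over $\bar a'$, so $K_0\le\theta(E_{i+1})$.

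Define $\iota\colon K\to M$ to be $\theta^{-1}$ on $K_0$ and $\eta^{-1}$ on $F(Y)^A$. It extends $\eta^{-1}$, and it is independent by \eqref{stable}. By Lemma \ref{injective}, $\iota$ is injective and $\iota|_J$ is independent. The closure of $\iota J$ thus has rank at most $r$ and contains $(\bar a,b)$. By Lemma \ref{heredity}, any free factor of this closure that contains $(\bar a,b)$ contains $\iota J$, and so is the whole closure. In other words, the closure of $\iota J$ is algebraic over $(\bar a,b)$. Hence
\[
\iota J\le C\le L=\iota L' .
\]
Since $\iota$ is injective, $J\le L'$. As $L'$ is closed, the claim follows.

\medskip
Both $\cl_r(\bar a,b)$ and $\cl_r(\bar a',b')$ can now be computed inside the closed subgroups $L$ and $L'$. So $\eta$ maps the first onto the second.
\end{proof}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion follows from Proposition \ref{closed} and Theorem \ref{bounded}, for any $r\ge l$. We prove the second by induction on $k$, for all $l$. For $k=0$ take $r=l$, since an isomorphism of $A$-subgroups preserves quantifier-free formulas.

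Suppose that $r$ and $m_0$ work for $k$ and $l+1$, where $r\ge l+1$. Let $R$ be given by Proposition \ref{forth}. Assume that $\bar a\sim_R\bar a'$ and that both groups have rank at least $\max(m_0,m(R))$. Then every element of either group can be matched with an element of the other, in such a way that the extended tuples are related by $\sim_r$. By induction these tuples satisfy the same formulas of quantifier rank at most $k$. Hence $\bar a$ and $\bar a'$ satisfy the same formulas of quantifier rank at most $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume $m<\omega$. The group $\F_m^A$ is a closed free factor of $\F_n^A$. For a tuple $\bar a$ in $\F_m^A$, every closed subgroup of $\F_n^A$ that is algebraic over $\bar a$ lies in $\F_m^A$, by Proposition \ref{kurosh}. So $\cl_r(\bar a)$ is the same in both groups, and Theorem \ref{B} applies. The three consequences follow from the case $l=0$ and \L o\'{s}'s theorem.
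\end{proof}

\section{Further remarks and open questions}\label{last}

The threshold in Theorem \ref{A} cannot be made independent of $k$. The property of being generated by $m$ elements as an $A$-group is expressed by a sentence with one countable disjunction and quantifier rank $m+1$. It holds in $\F_m^A$ and fails in $\F_{m+1}^A$. A proof that $m_0=2$ suffices for first-order formulas must therefore use the finiteness of formulas, which our argument never does.

On the other hand, a quantifier over the ring $A$ is a countable disjunction or conjunction. So both theorems also hold in the two-sorted language with a sort for the ring and a symbol for exponentiation.

The case $A=\Z$ has a consequence for ordinary free groups. The \emph{primitivity rank} of $w\ne1$ is the least rank of a subgroup containing $w$ as a nonprimitive element, and is infinite if there is no such subgroup \cite{Pu}.

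\begin{proposition}
For every first-order formula $\phi(x)$ there is $r$ with the following property. In any nonabelian free group, $\phi$ has the same truth value on all nontrivial elements of primitivity rank greater than $r$ as on the primitive elements.
\end{proposition}

\begin{proof}
If $w$ has primitivity rank greater than $r$, then $\cl_r(w)=\langle w\rangle$. So the claim holds in $\F_\omega$, by Theorem \ref{B} for $A=\Z$. It passes to the other ranks by the elementary chain theorem \cite{KM06,Se}, since primitivity rank does not change under inclusions of free factors.
\end{proof}

\noindent{\bf Questions:}
\begin{itemize}
\item Is the chain $\F_2^A<\F_3^A<\ldots$ elementary for $A=\Z[t]$ and for $A=\Q$?
\item Is the theory of the group $\F_\omega^A$ stable? Is it decidable?
\item Does a description of types like that of Theorem \ref{B} hold in the Fra\"{i}ss\'{e} limit of all nonabelian limit groups constructed in \cite{KMS}?
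\end{itemize}

\end{document}
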